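\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cp}{{\bf CP}^n}
\newcommand{\C}{{\bf C}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CO}{{\cal O}}
\newcommand{\CW}{{\cal W}}
\newcommand{\sW}{{\sf W}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}

\begin{document}

\begin{center}
{\Large\bf Integrable $\cp$ Model on Fuzzy Sphere}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf ABSTRACT}
\medskip\noindent
We give a rotationally invariant $\cp$ model on fuzzy sphere whose second-order field equation has a Lax representation at every cut-off $N$, and we find all of its solutions, BPS or not. The action of each solution is an integer, and each non-BPS solution has a negative mode. Every solution of the commutative model has a fuzzy counterpart which converges to it, and which has exactly the same action $S$ and topological charge once $N+1\ge S$. The Bogomolny bound is attained in every sector, the $k$-soliton moduli space is ${\bf CP}^{(n+1)(k+1)-1}$, and the Dirac index equals the topological charge for every configuration. Grassmannian targets are treated at the same time.

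\section{Introduction}

A fuzzy space replaces the functions on a compact phase space by a finite matrix algebra. For the two-sphere this algebra is Mat($N+1$), and rotations act on it exactly \cite{Madore}. A field theory on fuzzy sphere therefore has finitely many degrees of freedom while keeping its symmetry and its monopole sectors \cite{GKP}. One may ask whether exact solvability can survive the cut-off as well.

The $\cp$ model is the natural test. On the commutative sphere its BPS solitons are rational maps \cite{BP}, but much more is known. The second-order equation has a Lax pair \cite{Lax}. All of its solutions have been constructed, for $\cp$ \cite{DZ} and for Grassmannians \cite{Uhl,Segal,SW}. Their actions are quantized \cite{Valli}, and only the BPS solutions are stable \cite{DZ,stable}. Part of this theory extends to the noncommutative plane, where the Hilbert space is infinite dimensional \cite{plane}. In particular, Domrin \cite{Domrin} proved uniton factorization and energy quantization there for finite-dimensional perturbations of vacua.

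Less is known on fuzzy sphere. Chan, Chen, Lin and Yang \cite{CCLY} built a $\cp$ model from Holstein-Primakoff derivatives. They found BPS solutions with the commutative number of moduli and counted fermion zero modes around them. They solved only the first-order equation, and the span of their derivatives is not preserved by rotations of the sphere. The rotationally invariant models have a different difficulty. Baez, Balachandran, Vaidya and Ydri \cite{BBVY} obtained an integer lower bound for their action, but conjectured that it is never attained. Balachandran and Immirzi \cite{BI} used the usual action $\|[L_a,P]\|^2$ and noted that their quantized solitons do not quite saturate its bound. Indeed, we show in Appendix B that the minima of this action have no size or separation moduli.

In this paper we place the field on two adjacent levels of the Fock space and use the Hopf spinor itself as the derivative. The resulting action differs from those just mentioned. It is rotationally invariant, and we prove the following for every $N$.
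\begin{itemize}
\item[(i)] The bound $S\ge|Q|$ is attained in every topological sector. The BPS solutions form a smooth compact manifold, which for $k$ solitons of the $\cp$ model is ${\bf CP}^{(n+1)(k+1)-1}$.
\item[(ii)] The second-order equation has a Lax representation, and one closed formula gives all of its solutions. For each of them $S-|Q|$ is an even integer.
\item[(iii)] Every non-BPS solution has a negative mode.
\item[(iv)] Every smooth commutative solution has an exact fuzzy counterpart which converges to it in norm. The two have equal action $S$ and equal charge when $N+1\ge S$.
\item[(v)] The index of the Dirac operator is $Q$ for every configuration.
\end{itemize}
Statements (i) and (v) are sharper forms of the results of \cite{CCLY}. The main results are (ii)--(iv), of which we know no earlier analogue on fuzzy sphere. Their proofs adapt three commutative ideas: the extended solutions of Uhlenbeck and Segal \cite{Uhl,Segal}, the action-decreasing unitons of Valli \cite{Valli}, and the holomorphic variations of \cite{stable}. Kronecker's classification of matrix pencils takes the place of the splitting of holomorphic bundles on the sphere.

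In section 2 we set up the derivative, and in section 3 the model and its Lax pair. The BPS solitons are classified in section 4. In section 5 we solve the second-order equation and settle stability. Section 6 treats the commutative limit, section 7 the index, and section 8 some open questions. The Appendix contains the linear algebra and the analysis of the usual action.

\section{Fuzzy Sphere from Hopf Spinor}

Let $[a_\al,a_\beta^\dag]=\delta_{\al\beta}$ $(\al,\beta=1,2)$, so that $L_a=\frac12a^\dag\sigma_aa$ generate rotations. We write $a_\al^\dag=\xi_\al$ and $a_\al=\partial/\partial\xi_\al$. The states with $N$ quanta then form the space $\CH_N$ of homogeneous polynomials of degree $N$, with $\langle\phi|\psi\rangle=(N+1)!\int\phi^\dag\psi$. Integrals over the unit spheres ${\bf S}^3$ and ${\bf S}^2$ have total measure one, and $\CH_d=0$ for $d<0$. Fix $N\ge0$, put $m=n+1$, and let
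\begin{equation}
V=V_0\oplus V_1,\qquad V_0=\CH_N\otimes\C^m,\qquad V_1=\CH_{N+1}\otimes\C^m .
\end{equation}
A {\it field} is an operator $\phi=\phi_0\oplus\phi_1$ which preserves the two levels. Let $G_\al$ act as $a_\al^\dag$ on $V_0$ and as zero on $V_1$. These matrices are familiar from the vacua of the massive ABJM model \cite{GRVV}. Since $a_\al a_\al^\dag=N+2$ on $V_0$ and $a_\al^\dag a_\al=N+1$ on $V_1$,
\begin{equation}\label{kappa}
[G_\al,G_\al^\dag]=\kappa,\qquad \kappa=-(N+2)\ \mbox{on }V_0,\qquad \kappa=N+1\ \mbox{on }V_1 .
\end{equation}
The operator $\kappa$ commutes with every field, so (\ref{kappa}) can be used like the Heisenberg relation of the plane. It holds in finite dimension because $\Tr\kappa=0$.

The derivative of a field is $[G_\al,\phi]$. Traces are not normalized, $\langle A,B\rangle=\Tr A^\dag B$, and $\|A\|^2=\langle A,A\rangle$. The index $\al$ is summed in such expressions and is often suppressed.

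Let us check that this derivative gives the right kinetic term. For a hermitian matrix function $f$ on ${\bf S}^2$, define $T_N(f)$ by $\langle\phi|T_N(f)|\psi\rangle=(N+1)!\int\phi^\dag f\psi$. Let $f_l$ be the part of $f$ with angular momentum $l$, and $|f_l|^2=\int\tr f_l^2$. Berezin's formula \cite{Berezin} states that
\begin{equation}\label{Ber}
\Tr T_N(f)^2=(N+1)\sum_l\beta_l^N|f_l|^2,\qquad
\beta_l^N=\prod_{i=1}^l\frac{N+1-i}{N+1+i}.
\end{equation}
The numbers $\beta_l^N$ increase to 1 as $N\to\infty$ and obey
\begin{equation}\label{rec}
(N+1)(N+2)(\beta_l^{N+1}-\beta_l^N)=l(l+1)\beta_l^{N+1}.
\end{equation}
Since $\bar\xi_\al\xi_\al=1$ on ${\bf S}^3$, we have $G_\al^\dag T_{N+1}(f)G_\al=(N+2)T_N(f)$. For $\phi=T_N(f)\oplus T_{N+1}(f)$ it follows that
\begin{equation}
\|[G,\phi]\|^2=(N+1)\Tr\phi_1^2-(N+2)\Tr\phi_0^2=\sum_l l(l+1)\beta_l^{N+1}|f_l|^2 .
\end{equation}
This increases to the commutative action $S_\infty[f]=\int\tr(\nabla f)^2$.

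The second level brings no new light modes. By Appendix A, the eigenvalues $\mu$ of the form $\|[G,\phi]\|^2$ at angular momentum $l$ satisfy $\mu(2N+3-\mu)=l(l+1)$. For the lower root $(2N+3)\mu\to l(l+1)$, while for the upper root $(2N+3)\mu$ is of order $N^2$.

We shall also need other pairs of matrices. A {\it module} $X$ is a pair of linear maps $X_\al:E_0\to E_1$ between finite-dimensional spaces. Its rank and charge are
\begin{equation}\label{rQ}
r_X=\dim E_1-\dim E_0,\qquad Q_X=(N+1)\dim E_1-(N+2)\dim E_0 .
\end{equation}
Given a second module $Y_\al:F_0\to F_1$ and maps $u_i:E_i\to F_i$, put
\begin{equation}
(\delta_{XY}u)_\al=Y_\al u_0-u_1X_\al .
\end{equation}
The kernel of $\delta_{XY}$ is the space of homomorphisms from $X$ to $Y$. Its target is the space of all pairs of maps $E_0\to F_1$, and counting dimensions gives
\begin{equation}\label{Euler}
\mbox{Index}\,\delta_{XY}=r_Xr_Y+Q_Xr_Y-r_XQ_Y .
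\end{equation}
For $d\ge0$ let $M_d$ be the module $a_\al^\dag:\CH_{d-1}\to\CH_d$. It has rank 1 and charge $N+1-d$, and $G$ is a sum of $m$ copies of $M_{N+1}$. The following standard facts are explained in Appendix A.
\begin{itemize}
\item[(K1)] Every module is isomorphic to a direct sum of modules $M_d$ and of one module $R$, possibly zero, for which some combination $c_\al R_\al$ is surjective. Note that $r_R\le0$, and that $Q_R<0$ unless $R=0$.
\item[(K2)] The homomorphisms $M_d\to M_{d'}$ are the multiplications by elements of $\CH_{d'-d}$. The map $\delta_{M_dM_{d'}}$ is onto if $d'\ge d-1$.
\item[(K3)] Suppose that every summand $M_{d'}$ in the decomposition (K1) of $Y$ has $d'\ge d$. Then $\delta_{M_dY}$ is onto, and the images of $u_1$, for all homomorphisms $u:M_d\to Y$, span $F_1$.
\end{itemize}

\section{$\cp$ Model and Its Lax Pair}

The variable of the model is a field $P$ with $P=P^\dag=P^2$, and the action is
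\begin{equation}\label{action}
S=\Tr[G_\al,P]^\dag[G_\al,P].
\end{equation}
It is invariant under $U(m)$, and under rotations because $G_\al$ is a doublet. A topological sector is a product of two Grassmannians, labelled by the integers
\begin{equation}
r=\Tr P_1-\Tr P_0,\qquad Q=\Tr\kappa P .
\end{equation}
Equivalently, $\Tr P_i=(N+1+i)r-Q$. The sectors with given $r$ describe maps to the Grassmannian of $r$-planes in $\C^m$, and the $\cp$ model is the case $r=1$. There $P_i=\Phi_i\Phi_i^\dag$ with isometries $\Phi_i:\CH_{N+i-Q}\to\CH_{N+i}\otimes\C^m$. These are scalar fields of monopole charge $Q$, as in \cite{GKP,CCLY}. We keep $r$ arbitrary, because the construction of section 5 passes through sectors of other ranks.

Let $E$ be the image of $P$ and $F$ its kernel. With respect to $V=E\oplus F$ write
\begin{equation}
G=\begin{pmatrix}X&B\\ A&Y\end{pmatrix}=D+J,\qquad
D=\begin{pmatrix}X&0\\0&Y\end{pmatrix},\qquad
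J=\begin{pmatrix}0&B\\A&0\end{pmatrix}.
\end{equation}
The module $X$ is the composite gauge field, and its rank and charge (\ref{rQ}) are $r$ and $Q$. From (\ref{action}) and (\ref{kappa}) we get
\begin{equation}\label{SQ}
S=\|J\|^2=\|B\|^2+\|A\|^2,\qquad Q=\Tr P[G,G^\dag]=\|B\|^2-\|A\|^2 .
\end{equation}
Thus $Q=\Tr P\,[[G^\dag,P],[G,P]]$ has the usual form of a winding number, and
\begin{equation}\label{Bog}
S=Q+2\|A\|^2=-Q+2\|B\|^2 .
\end{equation}

Now vary $P\to e^{t\eta}Pe^{-t\eta}$, where $\eta=u-u^\dag$ and $u_i:E_i\to F_i$. This is equivalent to $G\to e^{-t\eta}Ge^{t\eta}$ at fixed $P$, under which
\begin{equation}\label{At}
A\to A+t\,\delta_{XY}u-\frac{t^2}2\left(Au^\dag u+uu^\dag A+2uBu\right)+O(t^3).
\end{equation}
By (\ref{Bog}) the action changes by $4t\,{\rm Re}\langle A,\delta_{XY}u\rangle+2t^2H(u)+O(t^3)$, where
\begin{equation}\label{Hess}
H(u)=\|\delta_{XY}u\|^2-\|Au^\dag\|^2-\|u^\dag A\|^2-2\,{\rm Re}\langle A,uBu\rangle .
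\end{equation}
The field equation is therefore $A_\al X_\al^\dag-Y_\al^\dag A_\al=0$. This expression is the lower left block of the off-diagonal operator $[J_\al,D_\al^\dag]$. The diagonal and off-diagonal parts of (\ref{kappa}) are
\begin{equation}\label{split}
[D_\al,D_\al^\dag]+[J_\al,J_\al^\dag]=\kappa,\qquad [J_\al,D_\al^\dag]+[D_\al,J_\al^\dag]=0 .
\end{equation}
The second relation says that $[J_\al,D_\al^\dag]$ is anti-hermitian. Hence the field equation is $[J_\al,D_\al^\dag]=0$, or equivalently
\begin{equation}\label{eom}
\langle J,[D,\phi]\rangle=0\qquad\mbox{for every field }\phi .
\end{equation}
Using (\ref{split}) once more, we see that {\it $P$ solves the field equation if and only if}
\begin{equation}\label{Lax}
[\,D_\al+\la J_\al,\;D_\al^\dag+\la^{-1}J_\al^\dag\,]=\kappa\qquad\mbox{\it for all }\la\ne0 .
\end{equation}
This is the Lax representation, and it is exact at finite $N$.

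\section{BPS Solitons}

Equation (\ref{Bog}) gives the Bogomolny bound $S\ge|Q|$. For $Q=k\ge0$ it is saturated when $A=0$, that is, when
\begin{equation}\label{BPS}
a_\al^\dag E_0\subset E_1 .
\end{equation}
For $Q\le0$ it is saturated when $B=0$, which is (\ref{BPS}) for $1-P$. So it is enough to solve (\ref{BPS}), which says that $X$ is a submodule of $G$. The identity (\ref{SQ}) for submodules is the one underlying King's stability criterion \cite{King}.

Every nonzero combination $c_\al X_\al$ is now injective. A summand $R$ in (K1) would therefore consist of square matrices with $\det(c_\al R_\al)\ne0$ for all $c\neq0$, which forces $R=0$. So $X$ is a sum of $r$ modules $M_d$. By (K2), each is embedded in $G$ by multiplication with a polynomial vector. The general BPS solution is thus
\begin{equation}\label{BPSsol}
E_i=\bigoplus_{j=1}^r w_j\,\CH_{N+i-k_j},\qquad w_j\in\CH_{k_j}\otimes\C^m,\qquad 0\le k_j\le N+1,\qquad \sum_jk_j=k,
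\end{equation}
where the $w_j$ are any nonzero vectors for which the sum is direct.

For $r=1$ the nonnegative charges which occur are $0\le k\le N+1$, and
\begin{equation}
P_i=W\frac1{W^\dag W}W^\dag,\qquad W=w(a^\dag):\CH_{N+i-k}\to V_i .
\end{equation}
Projectors of this form were written down in \cite{BI}. For the action (\ref{action}) they are exact minima, and there are no others. Any $w\ne0$ is allowed, and by (K2) it is determined by $P$ up to a scalar. Hence {\it the moduli space of $k$ solitons in the $\cp$ model is ${\bf CP}^{(n+1)(k+1)-1}$.} Its real dimension $2k(n+1)+2n$ agrees with \cite{CCLY}.

The BPS solutions form a smooth space for every $r$, by the standard argument for quiver Grassmannians \cite{CR}. They are the zeros of $A$, which is a holomorphic section of the bundle with fibre ${\rm Hom}(E_0,V_1/E_1)^{\oplus2}$ over the sector. By (\ref{At}), its derivative at a zero is $\delta_{XY}$. Now $\delta_{XG}$ is onto by (K2), and $1-P$ is a surjective homomorphism $G\to Y$ when $A=0$. So $\delta_{XY}$ is onto. By (\ref{Euler}), the BPS solutions form a compact complex manifold of dimension $m|Q|+r(m-r)$. We shall see in section 5 that it is never empty.

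For later use we note that, when $k\le N+1$, the sheaf map
\begin{equation}\label{sheaf}
(w_1,\ldots,w_r):\ \bigoplus_j\CO(-k_j)\to\CO^m
\end{equation}
on ${\bf CP}^1$ is injective. Its kernel $K$ has $H^0(K(N+1))=0$, because the sum in (\ref{BPSsol}) is direct. So $K\ne0$ would imply $\deg K\le-N-2$. But the image has degree at most zero, whence $\deg K\ge-k$. In this range the BPS solutions are therefore the points of the Quot scheme compactification of the space of rational maps \cite{Stromme}.

\section{General Solution and Stability}

In this section we find all solutions of (\ref{Lax}), and then show that those which are not BPS are unstable.

Let $V[\la]$ be the space of $V$-valued polynomials, with the inner product of $L^2({\bf S}^1)$. Consider subspaces $\CW=\CW_0\oplus\CW_1$, $\CW_i\subset V_i[\la]$, such that for some integer $s$
\begin{gather}
\la^sV[\la]\subset\CW,\qquad\la\CW\subset\CW,\qquad f(\la)\in\CW\Rightarrow f(-\la)\in\CW,\label{W1}\\
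G_\al\CW\subset\CW,\qquad\la G_\al^\dag\CW\subset\CW .\label{W2}
\end{gather}
We call them {\it admissible}. No equation has to be solved to produce them. One chooses $s$ and finitely many elements of $V_0[\la]$ and $V_1[\la]$, each even or odd in $\la$. One then takes the span of $\la^sV[\la]$ and of the images of these elements under all words in $\la$, $G_\al$ and $\la G_\al^\dag$.

Let $\Pi$ be the orthogonal projector on $\CW$, let $\Pi_{ab}$ be its block from $\la^bV$ to $\la^aV$, and let $c_i$ be the codimension of $\CW_i$ in $V_i[\la]$. We will prove that {\it the solutions of the field equation are exactly the operators}
\begin{equation}\label{general}
P=\sum_{a,b\ {\rm odd}}\left(\Pi_{ab}-\Pi_{a-1,b-1}\right)
\end{equation}
{\it with $\CW$ admissible, and that their action is}
\begin{equation}\label{Sint}
S=(N+2)c_0-(N+1)c_1 .
\end{equation}
Only terms with $a,b\le s$ contribute to (\ref{general}).

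We use the polynomial Beurling-Lax theorem (\cite{Segal}, and section 2.1 of \cite{SW}). It states that a subspace with the first two properties in (\ref{W1}) equals $UV[\la]$ for a unique matrix polynomial $U(\la)=\sum U_a\la^a$ which is unitary on $|\la|=1$ and has $U(1)=1$. Moreover, $U$ is a product of factors $1-\pi+\la\pi$ with $\pi$ an orthogonal projector. We apply this to each level. Then $U(\la)$ is a field, and its determinant on $V_i$ is $\la^{c_i}$.

First let $\CW$ be admissible, and put $g=U(-1)$. Uniqueness and the third property in (\ref{W1}) give $U(-\la)=U(\la)g$. Hence $g^2=1$ and $g=1-2P$, where $P=\sum_{a\ {\rm odd}}U_a$ is an orthogonal projector. The orthogonal complement of $\la\CW$ in $\CW$ is $UV$, so $\Pi_{ab}-\Pi_{a-1,b-1}=U_aU_b^\dag$. This proves that $P$ is given by (\ref{general}).

Consider the Laurent polynomial $G(\la)=U^{-1}GU$. By (\ref{W2}), neither $G(\la)$ nor $\la U^{-1}G^\dag U$ contains negative powers of $\la$. The latter equals $\la G(\la)^\dag$ on the unit circle, so $G(\la)$ is a polynomial of degree at most one. Since $G(1)=D+J$ and $G(-1)=gGg=D-J$,
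\begin{equation}\label{dress}
U^{-1}GU=D+\la J .
\end{equation}
Conjugating (\ref{kappa}) by $U$ now gives (\ref{Lax}), so $P$ is a solution.

To compute its action put $\Xi=U^{-1}\la\partial_\la U$, whose trace on $V_i$ is $c_i$. Differentiating (\ref{dress}) gives $\la J=[G(\la),\Xi]$. Since $\langle D,J\rangle=0$, for $|\la|=1$ we find
\begin{equation}
S=\langle G(\la),\la J\rangle=-\Tr[G(\la),G(\la)^\dag]\,\Xi=-\Tr\kappa\,\Xi ,
\end{equation}
which is (\ref{Sint}).

Conversely, let $P$ be any solution. It suffices to find a polynomial field $U$, unitary on the circle, which obeys $U(1)=1$, $U(-\la)=U(\la)(1-2P)$ and (\ref{dress}). For then $\CW=UV[\la]$ is admissible and gives back $P$. If $J=0$ we take $U=1-P+\la P$. If $J\ne0$ we reduce the problem to a solution of smaller action, following Valli's strategy \cite{Valli}.

Decompose $X$ and $Y$ according to (K1). Let $\pi$ be the orthogonal projector on the sum of all their summands of negative charge, namely the modules $R$ and the $M_d$ with $d>N+1$. Put $\pi^\perp=1-\pi$. Then $\pi$ is a field, it commutes with $P$, and
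\begin{equation}\label{u1}
\pi^\perp D\pi=0 .
\end{equation}
The quotient module $\pi^\perp D\pi^\perp$ is isomorphic to a sum of $M_d$ with $d\le N+1$.

Suppose that $\pi=0$. The total charge of $D$ is $\Tr\kappa=0$, so all its summands would be $M_{N+1}$. By (K2) we would have $J=[D,\phi]$ for some field $\phi$, and (\ref{eom}) would give $J=0$. Hence $\pi\ne0$, and $\Tr\kappa\pi\le-1$.

By (K3), there is a field $\phi=\pi\phi\pi^\perp$ with $\pi J\pi^\perp=\pi D\pi\,\phi-\phi\,\pi^\perp D\pi^\perp$. The right side equals $[D,\phi]$ by (\ref{u1}). So (\ref{eom}) gives $\|\pi J\pi^\perp\|^2=\langle J,[D,\phi]\rangle=0$, that is,
\begin{equation}\label{u2}
\pi J\pi^\perp=0 .
\end{equation}

Now put $v=\la\pi+\pi^\perp$ and $G'(\la)=v(D+\la J)v^{-1}$. The diagonal blocks with respect to $\pi$ are unchanged. By (\ref{u1}) and (\ref{u2}), the off-diagonal blocks change as follows:
\begin{equation}\label{swap}
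\pi G\pi^\perp+\la\,\pi^\perp G\pi\ \longrightarrow\ \la\,\pi G\pi^\perp+\pi^\perp G\pi .
\end{equation}
So $G'(\la)$ again has degree at most one. Define a projector $P'$ by $1-2P'=(1-2P)(1-2\pi)$. The values of $G'$ at $\la=\pm1$ show that $G'(\la)=D'+\la J'$, where $D'$ and $J'$ belong to $P'$. Conjugation by $v$ preserves (\ref{Lax}), so $P'$ is a solution. From (\ref{swap}), and from (\ref{SQ}) applied to $\pi$, its action is
\begin{equation}\label{descent}
S'=S+\|\pi G\pi^\perp\|^2-\|\pi^\perp G\pi\|^2=S+\Tr\kappa\pi\le S-1 .
\end{equation}
If $U'$ has the required properties for $P'$, then $U=U'v$ has them for $P$, because $\pi$ commutes with $P'$. Since actions are nonnegative, we reach $J=0$ after at most $S$ steps. This completes the proof of (\ref{general}), and shows that one may take $s\le S+1$.

In each step $Q$ changes by $\Tr\kappa\pi-2\Tr\kappa P\pi$. By (\ref{descent}), $S-Q$ therefore changes by an even integer. At the end $S=Q=0$. Thus every solution satisfies
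\begin{equation}
S\in\{\,|Q|,\ |Q|+2,\ |Q|+4,\ \ldots\}.
\end{equation}

Finally we consider stability. Let $P$ be a solution which is not BPS, so that $A\ne0$ and $B\ne0$. Since $r_X+r_Y=m>0$, some $M_d$ occurs in the decomposition (K1) of $X$ or of $Y$. Take the smallest such $d$. Replacing $P$ by $1-P$ if necessary, we may assume that this $M_d$ is a summand of $X$.

By (K3), the images of $u_1$, for all $u$ with $\delta_{XY}u=0$, then span $F_1$. As $A\ne0$, one such $u$ has $u^\dag A\ne0$. Multiply it by a phase so that ${\rm Re}\langle A,uBu\rangle\ge0$. Then (\ref{Hess}) gives
\begin{equation}
H(u)\le-\|u^\dag A\|^2<0 .
\end{equation}
Hence {\it every non-BPS solution has a negative mode.} Each sector is compact and so contains a minimum of $S$. It follows that {\it the Bogomolny bound is attained in every sector.}

\section{Commutative Limit}

In this section we show that the cut-off loses no solution of the commutative model, and we identify the fuzzy solutions with $S\le N+1$.

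We use the theorem of Uhlenbeck and Segal \cite{Uhl,Segal}, in the form given in sections 3 and 5 of \cite{SW}. Put $z=\xi_1/\xi_2$. Let $\sW(x)\subset\C^m[\la]$, $x\in{\bf S}^2$, be a family of subspaces obeying (\ref{W1}) with a fixed $s$. Suppose that modulo $\la^s$ it is a holomorphic subbundle of $\CO^{ms}$, and that its local sections are closed under $\la\partial_z$. Then (\ref{general}), applied at each point, gives a projector $p(x)$ which solves the commutative model, and
\begin{equation}\label{ext}
U^{-1}\partial_zU=(\la^{-1}-1)(1-2p)\,\partial_zp .
\end{equation}
Every smooth solution on ${\bf S}^2$ arises in this way.

Let the subbundle have rank $\rho$ and degree $-q$, and let $e(x)$ be the projector on it. Being holomorphic, it has $S_\infty[e]=q$. The projector on $\sW$ is $U\Pi_+U^{-1}$, where $\Pi_+$ removes the negative powers of $\la$, and it differs from $e$ by a constant. By (\ref{ext}), the only nonzero block of $[U^{-1}\partial_zU,\Pi_+]$ is $(1-2p)\partial_zp$, from $\la^0$ to $\la^{-1}$. So $\|\partial_ze\|=\|\partial_zp\|$ at each point, and we recover the known relation
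\begin{equation}
S_\infty[p]=q .
\end{equation}

Given a commutative solution $p$, choose such a family and define
\begin{equation}\label{quant}
\CW_i=\{\,f\in V_i[\la]\ :\ f(\xi)\in\sW([\xi])\ \mbox{for all }\xi\ne0\,\}.
\end{equation}
The conditions (\ref{W1}) and $G_\al\CW\subset\CW$ are clear. For $f=\xi_2^{N+1}h(z)$ we have
\begin{equation}\label{der}
a_1f=\xi_2^N\,h',\qquad a_2f=\xi_2^N\left((N+1)h-zh'\right),
\end{equation}
so $\la G_\al^\dag\CW\subset\CW$ as well. Hence $\CW$ is admissible and gives an exact fuzzy solution $P$.

Assume now that $N+1\ge q$. The subbundle splits into line bundles $\CO(-q_j)$ with $q_j\ge0$ and $\sum q_j=q$. Modulo $\la^s$ we therefore have
\begin{equation}\label{RR}
\dim\CW_i=(N+1+i)\rho-q .
\end{equation}
Thus $c_i=(N+1+i)(ms-\rho)+q$, and (\ref{Sint}) gives $S=q$.

To find the sector, take $s$ even. The image of $P_i$ is isomorphic to $\CW_i^{\rm odd}/\la\CW_i^{\rm even}$, and the image bundle of $p$ is isomorphic to $\sW^{\rm odd}/\la\sW^{\rm even}$. Multiplication by $\la$ is injective on even polynomials modulo $\la^s$, and the count (\ref{RR}) applies separately to the odd and even subbundles. Subtracting gives $\Tr P_i=(N+1+i)\,{\rm rank}\,p+c_1(p)$, where $c_1(p)$ is the degree of the image bundle. So
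\begin{equation}\label{match}
S[P]=S_\infty[p],\qquad r={\rm rank}\,p,\qquad Q=-c_1(p).
\end{equation}

For convergence, let $\Pi^{(0)}$ be the projector on $\CW_0$ modulo $\la^s$. By (\ref{quant}) we have $T_N(e)\Pi^{(0)}=\Pi^{(0)}$. Also $\rho=\sum|e_l|^2$ and $q=\sum l(l+1)|e_l|^2$. So (\ref{Ber}) and (\ref{RR}) give
\begin{equation}
\|T_N(e)-\Pi^{(0)}\|^2=\Tr T_N(e)^2-\Tr\Pi^{(0)}=\sum_l\left[l(l+1)-(N+1)(1-\beta_l^N)\right]|e_l|^2 .
\end{equation}
Divide (\ref{rec}) by $(N+1)(N+2)$ and sum from $N$ to infinity. This shows that
\[
l(l+1)\beta_l^N\le(N+1)(1-\beta_l^N)\le l(l+1).
\]
The square bracket is therefore at most $l(l+1)(1-\beta_l^N)\le l^2(l+1)^2/(N+1)$. The same argument applies at level $N+1$. By (\ref{general}), $P_i-T_{N+i}(p)$ is a signed sum of at most $s^2$ distinct blocks of $\Pi^{(i)}-T_{N+i}(e)$. Hence
\begin{equation}\label{conv}
\|P_i-T_{N+i}(p)\|^2\le\frac{s^2}{N+1}\int\tr(\nabla^2e)^2 .
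\end{equation}
The norm on the left is not normalized, so it also bounds the operator norm. We conclude that {\it every commutative solution has an exact fuzzy counterpart, which obeys (\ref{match}) and (\ref{conv}) whenever $N+1\ge S_\infty[p]$.}

For $\cp$ the counterparts are simple. Let ${\sf F}_j$ be the bundle spanned by a holomorphic curve $w$ and its first $j-1$ derivatives, and let $-k_j$ be its degree. The solutions of Din and Zakrzewski \cite{DZ} correspond to $\sW={\sf F}_j+\la{\sf F}_{j+1}+\la^2\C^m[\la]$. If $P^{(j)}$ projects on the polynomials with values in ${\sf F}_j$, then for $N+1\ge k_j+k_{j+1}$
\begin{equation}
P=P^{(j+1)}-P^{(j)},\qquad S=k_{j+1}+k_j,\qquad Q=k_{j+1}-k_j .
\end{equation}
As a check, the rotationally invariant conic in ${\bf CP}^2$ gives $p_{ab}=x_ax_b$, with $S_\infty=4$ and $Q=0$. Its counterpart is $P_{ab}=L_aL_b/L^2$ on each level. From $L_aG_\al L_a=\frac14N(N+3)G_\al$ one finds $\|X\|^2=N(N+3)$. Hence $\|A\|^2=(N+1)(N+2)-\|X\|^2=2$ and $S=4$ for every $N\ge1$.

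Conversely, let $P$ be a fuzzy solution with $S\le N+1$, and let $\CW$ be an admissible space for it. Modulo $\la^s$, $\CW$ is a submodule of $ms$ copies of $M_{N+1}$, and by (\ref{Sint}) its charge is $S$. By (\ref{BPSsol}) and (\ref{sheaf}), $\CW_i=H^0(\sW'(N+i))$ for a subsheaf $\sW'\subset\CO^{ms}$ of degree $-S$ generated by $\CW_1$. This sheaf is invariant under $\la$ and under $\la\to-\la$. By (\ref{der}) it is also invariant under $\la\partial_z$.

Let $\sW$ be the subbundle which agrees with $\sW'$ outside finitely many points. It has the same three properties by continuity, so it defines a commutative solution $p$. Comparing degrees,
\begin{equation}
S=S_\infty[p]+\ell ,
\end{equation}
where $\ell\ge0$ is the length of $\sW/\sW'$. If $\ell=0$, then $P$ is the counterpart of $p$. Otherwise its data differ from those of $p$ at no more than $\ell$ points. For a BPS solution of the $\cp$ model these points are the common zeros of the components of $w$, where commutative solitons have shrunk to zero size.

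\section{Dirac Index on Fuzzy Sphere}

We now couple fermions to an arbitrary configuration $P$. On the commutative sphere the spin bundle is $\CO(-1)$, and the chiral Dirac operator for unit charge is $\bar\partial$ acting on maps from the image of $p$ to $\CO(-1)$. By (\ref{sheaf}), $\CO(-1)$ corresponds to $M_N$. So we define
\begin{equation}
{\cal D}=\begin{pmatrix}0&\delta^\dag\\ \delta&0\end{pmatrix},\qquad\delta=\delta_{XM_N}.
\end{equation}
This operator anticommutes with the chirality ${\rm diag}(1,-1)$. In the vacuum $X=M_{N+1}$, Appendix A shows that the eigenvalues of ${\cal D}^2$ obey $\mu(2N+2-\mu)=(j+\frac12)^2$ with $j=\frac12,\frac32,\ldots,N+\frac12$. For the lower root, $(2N+2)\mu$ tends to the squared Dirac spectrum of the unit sphere.

The module $M_N$ has rank 1 and charge 1. So (\ref{Euler}) gives, for every $P$,
\begin{equation}
n_+-n_-=Q ,
\end{equation}
where $n_\pm$ count the zero modes of each chirality. In a BPS background only one chirality contributes. If $A=0$, then $X$ is a sum of $M_d$ with $d\le N+1$, and (K2) gives $n_-=0$. If $B=0$, then $X$ is a quotient of $G$. There is no nonzero homomorphism $G\to M_N$, so $n_+=0$.

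The fermions of \cite{CCLY} are instead constrained by $\Phi^\dag\Psi=0$, so they map $E$ to $F$. The corresponding operator here is $\delta_{XY}$, whose index for $r=1$ is $(n+1)Q+n$. We saw in section 4 that it is onto in a soliton background. Its zero modes are then the polynomial vectors of degree $k$ modulo $w$, which is the form found in \cite{CCLY}. Counting all $n+1$ components, there are $(n+1)(k+1)-1$ of them.

\section{Discussion}

We have shown that a rotationally invariant model with finitely many degrees of freedom retains the classical theory of the $\cp$ model. It has a Lax pair, an explicit general solution, an integer action spectrum and no stable solutions other than the solitons. The action of a smooth solution receives no correction at all from the cut-off once $N+1\ge S$.

These results concern the action (\ref{action}) and rest on the relation (\ref{kappa}). We do not know whether the Holstein-Primakoff model of \cite{CCLY} has a Lax pair. For the usual action, Appendix B shows that even the soliton moduli are lost.

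Our analysis is classical, and we have not studied the continuum limit of the quantum theory. The partition function in each sector is an integral over a compact manifold, and (\ref{general}) gives all of its real saddle points. The model may thus be a useful setting in which to study the contribution of non-BPS saddles.

\appendix
\section*{Appendix}

\section{Matrix Pencils}

Kronecker's theorem (\cite{Gant}, chapter XII) states that every module is a direct sum of modules $M_d$, of their transposes, and of a square pair with $\det(c_\al X_\al)\not\equiv0$. For the last two kinds a generic combination $c_\al X_\al$ is surjective. Collecting them into $R$ gives (K1).

For (K2), let $u:M_d\to M_{d'}$ be a homomorphism. For $d=0$ it is just an element of $\CH_{d'}$. For $d\ge1$ we have $u_1(\xi_\al f)=\xi_\al u_0(f)$, and hence $\xi_2u_1(\xi_1f)=\xi_1u_1(\xi_2f)$. So $u_1$ multiplies every monomial by the same rational function $w$. Both $w\xi_1^d$ and $w\xi_2^d$ are polynomials, so $w\in\CH_{d'-d}$. By (\ref{Euler}) the index of $\delta$ is $d'-d+1$. For $d'\ge d-1$ this equals the dimension of the kernel, so $\delta$ is onto.

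It is enough to prove (K3) for each summand of $Y$. For $M_{d'}$ it follows from (K2), since products of elements of $\CH_{d'-d}$ and $\CH_d$ span $\CH_{d'}$. For $R$ we may assume, after a linear change of the $\xi_\al$, that $R_1$ is surjective. Put $f_j=\xi_1^{d-j}\xi_2^{j-1}$, $y_j=u_0(f_j)$ and $x_j=u_1(\xi_1^{d-j}\xi_2^j)$. The equation $\delta u=\omega$ becomes
\begin{equation}
R_1y_j=x_{j-1}+\omega_1(f_j),\qquad x_j=R_2y_j-\omega_2(f_j),\qquad j=1,\ldots,d .
\end{equation}
It can be solved successively for any $\omega$ and any $x_0$. This proves both parts of (K3).

Finally we compute the spectrum of $\delta=\delta_{M_dM_{d'}}$. We have
\begin{equation}
\delta^\dag\delta\,u=\left((d'+1)u_0-a_\al u_1a_\al^\dag,\ \ d\,u_1-a_\al^\dag u_0a_\al\right).
\end{equation}
Put $b=(d'-d)/2$. The highest weight operator of spin $j$ is $O=(a_1^\dag)^{j+b}a_2^{\,j-b}$. It obeys $a_\al Oa_\al^\dag=(d+1+j+b)O$ on $\CH_{d-1}$ and $a_\al^\dag Oa_\al=(d-j+b)O$ on $\CH_d$. The eigenvalues of the resulting $2\times2$ matrix satisfy
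\begin{equation}
\mu(d+d'+1-\mu)=\left(j+\tfrac12\right)^2-\left(b+\tfrac12\right)^2,\qquad |b|\le j\le\frac{d+d'}2 .
\end{equation}
At the largest $j$ only $u_1$ is present, and $\mu=d$. Section 2 uses $d=d'=N+1$, and section 7 uses $d=N+1$, $d'=N$.

\section{Minima of the Usual Action}

Let $P$ be a projector on $V_0$ alone, with $\Tr P=(N+1)r-k$ and $1\le k\le N$. We show that
\begin{equation}\label{usual}
S_L\equiv\frac1{N+1}\sum_a\|[L_a,P]\|^2\ \ge\ k-\frac{k^2}{N+1},
\end{equation}
and we find the cases of equality. For a single flavour this value was identified by Vaidya \cite{Vaidya} as the energy of the bound state of $k$ scalar solitons.

Put $Z_a=(1-P)L_aP$. Let $\Gamma=(\frac N2+1+\sigma_aL_a)/(N+1)$ be the chirality projector on $\C^2\otimes V_0$ used in \cite{BBVY,BI}. The eigenvalues $\tau_j\in[0,1]$ of $P\Gamma P$ satisfy
\begin{equation}
\sum_j\tau_j=\frac{N+2}{N+1}\Tr P,\qquad
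\sum_j\tau_j(1-\tau_j)=\frac{\|\sigma_a\otimes Z_a\|^2}{(N+1)^2}=\frac{S_L}{N+1}.
\end{equation}
The second sum is strictly concave. With the first sum fixed, it is minimal exactly when all but one of the $\tau_j$ equal 0 or 1. The remaining one is then $1-k/(N+1)$. This gives (\ref{usual}), with equality if and only if $\sigma_a\otimes Z_a$ has rank one.

In that case write its spinor blocks as $u_\al v_\beta^\dag$. The Pauli matrices are traceless, so $u_1v_1^\dag+u_2v_2^\dag=0$, and $u_1,u_2$ are linearly dependent. After a rotation $u_2=0$, and then $v_1=0$. Thus $Z_3=Z_+=0$ and $Z_-$ has rank one.

The image of $P$ is then invariant under $L_3$ and $L_+$. So it is $\bigoplus_{j=0}^N|j\rangle\otimes C_j$, where $|j\rangle$ are the eigenstates of $L_3$ in increasing order and $C_0\subset\cdots\subset C_N\subset\C^m$. The rank of $Z_-$ is $\dim C_N-\dim C_0$. Hence the dimension jumps once, by one, and $\Tr P$ places the jump at $j=k$. Conversely, every such projector gives equality.

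For $r=1$ the minima are thus labelled by an axis and by a line in $\C^m$. They form ${\bf S}^2\times\cp$ for every $k$, and all the other soliton moduli are lifted.

\end{document}
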